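\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ch}{\mathrm{ch}}
\begin{document}

\title{Benjamini-Schramm convergence and chromatic roots by deletion and
contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ab\'{e}rt and Hubai that the
holomorphic moments of the chromatic roots converge along every
Benjamini-Schramm convergent graph sequence.

The proof rests on one identity, a form of the deletion-contraction rule for
rooted graphs. An induction on the number of edges shows that the moments are
local. A second induction on the same identity gives Sokal's bound on the
roots, so this bound does not have to be quoted.
\end{abstract}

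\section{Introduction}

All graphs in this paper are finite and simple. The \emph{chromatic
polynomial} $\ch_{G}$ of a graph $G$ is the polynomial whose value at a
positive integer $q$ counts the ways to color $V(G)$ with $q$ colors so that
neighbors get different colors. It is monic of degree $|V(G)|$. Its complex
zeros, always taken with multiplicity, are the \emph{chromatic roots} of $G$.
Placing mass $1/|V(G)|$ at each of them gives the \emph{chromatic measure}
$\mu_{G}$.

The \emph{$k$-ball} of a vertex $v$ is the subgraph induced by the vertices
within distance $k$ of $v$, rooted at $v$. Write $\mathbf{P}(G,\alpha,k)$ for
the proportion of vertices of $G$ whose $k$-ball is isomorphic to the rooted
graph $\alpha$. A sequence $(G_{n})$ of nonempty graphs with uniformly bounded
degrees is \emph{Benjamini-Schramm convergent} \cite{bensch} when
$\mathbf{P}(G_{n},\alpha,k)$ has a limit for each $\alpha$ and $k$.

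Sokal \cite{sokal} proved that if no degree exceeds $d\geq1$, then the
chromatic roots lie in the open disc $B(0,Cd)$, where $C=7.963907$. The
following is the main theorem of Ab\'{e}rt and Hubai \cite[Theorem 1.1]{ah}.
We phrase it so that it covers Sokal's constant as well as any other valid one.

\begin{theorem}
\label{moments}Suppose that $(G_{n})$ is Benjamini-Schramm convergent and that
the open disc $D=B(0,\rho)$ contains the chromatic roots of every $G_{n}$. If
$f$ is holomorphic on an open set containing $\overline{D}$, then
\[
\lim_{n\rightarrow\infty}\int\limits_{D}f(z)\,d\mu_{G_{n}}(z)
\]
exists.
\end{theorem}

Our argument also supplies the disc. In particular, it shows directly that
Sokal's disc, the one used in \cite{ah}, satisfies the hypothesis.

\begin{proposition}
\label{bound}If all degrees of $G$ are at most $d\geq1$, then every chromatic
root of $G$ has absolute value less than $7d$.
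\end{proposition}

As in \cite[Theorem 1.2]{ah}, one obtains the convergence of the \emph{free
energy} $\mathrm{t}_{G}(z)=\ln\ch_{G}(z)/|V(G)|$, where $\ln$ is the principal
logarithm.

\begin{theorem}
\label{holom}Let $(G_{n})$ and $D$ be as in Theorem \ref{moments}, and assume
$|V(G_{n})|\rightarrow\infty$. Then on $\mathbb{C}\setminus\overline{D}$ the
functions $\mathrm{t}_{G_{n}}$ have a locally uniform limit, which is real
analytic.
\end{theorem}

Ab\'{e}rt and Hubai prove Theorem \ref{moments} by expanding the power sums of
the roots in homomorphism numbers and computing that the disconnected graphs
cancel. The simplest earlier proof we know is due to Csikv\'{a}ri and Frenkel
\cite{csf}, and it applies to many other graph polynomials. They expand the
coefficients of $\ch_{G}$ in subgraph counts, show that linear combinations of
such counts form a ring, and pass to the power sums by Newton's identities.
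They then remove the disconnected graphs by a lemma on additive parameters,
and apply the description of Benjamini-Schramm convergence by subgraph
densities. Both proofs also need the bound on the roots. This comes from a
separate theory, using a polymer model, Dobrushin's criterion and an
enumeration of trees \cite{sokal,borgs}.

We use none of these steps. Instead we consider the ratio
\[
R_{G,v}(x)=\frac{x\,\ch_{G}(1/x)}{\ch_{G-v}(1/x)}\text{.}
\]
For an edge $e=uv$, deletion and contraction give
\[
R_{G,v}=R_{G\setminus e,v}-x\,\frac{R_{G/e,v}}{R_{G-v,u}}\text{.}
\]
In this recursion, each step away from $v$ costs a factor $x$. Hence the
coefficient of $x^{k}$ only sees the $k$-ball of $v$, and averaging over the
orderings of $V(G)$ shows that the $k$-th moment of $\mu_{G}$ is a linear
function of the numbers $\mathbf{P}(G,\alpha,k)$. This is Section
\ref{localsection}, which replaces the combinatorial part of the earlier
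proofs. The same factor keeps $R_{G,v}(x)$ close to $1$ for small $x$, which
gives Proposition \ref{bound}. This is Section \ref{boundsection}, and a reader
who grants Sokal's theorem can skip it.\bigskip

\noindent\textbf{Remark.} Several ingredients come from earlier work.
Telescoping along a random ordering of the vertices is taken from Borgs,
Chayes, Kahn and Lov\'{a}sz \cite[Section 3.1]{bckl}, who built on
Bandyopadhyay and Gamarnik \cite{gamarnik} and combined it with Dobrushin
uniqueness to treat integers $q>2d$. Recursions for ratios of partition
functions are a standard tool, see Weitz \cite{weitz}. The locality of the
Taylor coefficients of such ratios was shown for other models and variables by
Regts \cite{regts} and by Shao and Shi \cite{shaoshi}.

Up to the sign of $x$, the ratio $R_{G,v}$ is the one that Jenssen, Patel and
Regts \cite{jpr} estimate by induction, after expanding it over
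broken-circuit-free trees. Allowing one vertex of large degree, as we do in
Lemma \ref{near}, occurs in \cite{sokal} and, for the forest generating
function, in \cite[Theorem 1.3]{jpr}. The constant $7$ is no improvement: the
values $6.91$, $5.94$ and $4.25$ were obtained in \cite{fp}, \cite{jpr} and
\cite{br}. What we have not seen elsewhere is the closed recursion above and
its use for both halves of the theorem.

\section{Preliminaries}

Let $e=uv$ be an edge of $G$. We write $G\setminus e$ for $G$ with $e$ removed,
and $G/e$ for the simple graph obtained by merging $u$ into $v$. The merged
vertex is still called $v$. Sorting the proper colorings of $G\setminus e$ by
whether $u$ and $v$ have the same color gives
$\ch_{G}=\ch_{G\setminus e}-\ch_{G/e}$.

With $\lambda$ running over the chromatic roots of $G$, put
\[
p_{k}(G)=\sum_{\lambda}\lambda^{k}\text{,}\qquad
F_{G}(x)=x^{|V(G)|}\ch_{G}(1/x)=\prod_{\lambda}(1-\lambda x)\text{.}
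\]
The graph with no vertices has $p_{k}=0$ and $F=1$. For $v\in V(G)$ let
\[
R_{G,v}=F_{G}/F_{G-v}\text{.}
\]
This rational function equals $1$ at $x=0$, so we may also view it as an
invertible power series.

\begin{lemma}
\label{recursion}If $v$ is isolated, then $R_{G,v}=1$. If $e=uv$ is an edge,
then
\begin{equation}
R_{G,v}=R_{G\setminus e,v}-x\,\frac{R_{G/e,v}}{R_{G-v,u}}\text{.}\label{rec}
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} An isolated vertex only adds the root $0$, which does
not change $F$. For (\ref{rec}), divide $F_{G}=F_{G\setminus e}-xF_{G/e}$ by
$F_{G-v}$ to get
\[
\frac{F_{G}}{F_{G-v}}=\frac{F_{G\setminus e}}{F_{G-v}}
-x\,\frac{F_{G/e}/F_{G-v-u}}{F_{G-v}/F_{G-v-u}}\text{,}
\]
and note that $(G\setminus e)-v=G-v$ and $(G/e)-v=G-v-u$. $\square$\bigskip

All three graphs on the right of (\ref{rec}) have fewer edges than $G$.

Given a linear ordering of $V(G)$, we write $G_{\leq v}$ for the subgraph
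induced by $v$ and the vertices before it.

\section{Expressing moments from ball statistics}
\label{localsection}

Here we show that the $k$-balls of $G$ determine the $k$-th moment of
$\mu_{G}$. No degree bound is needed.

\begin{lemma}
\label{local}Let $k\geq0$ and let $W$ be a set of vertices of $G$, all at
distance more than $k$ from $v$. Then
\[
R_{G,v}\equiv R_{G-W,v}\pmod{x^{k+1}}\text{.}
\]
\end{lemma}

\noindent\textbf{Proof.} We induct on the number of edges, for all $k$ at once.
If $k=0$ or $v$ is isolated, both sides are congruent to $1$. Otherwise take an
edge $e=uv$. Since $u,v\notin W$, removing $W$ commutes with forming
$G\setminus e$, $G/e$ and $G-v$. So we can compare (\ref{rec}) for $G$ and for
$G-W$ term by term.

In $(G\setminus e,v)$ the set $W$ is at distance more than $k$ from the root.
In $(G/e,v)$ and $(G-v,u)$ it is at distance more than $k-1$, because a path
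from the root in either graph gives a path of the same length in $G$ from $u$
or $v$. By induction, removing $W$ preserves $R_{G\setminus e,v}$ modulo
$x^{k+1}$, and it preserves $R_{G/e,v}$ and $R_{G-v,u}$, hence their quotient,
modulo $x^{k}$. In (\ref{rec}) this quotient is multiplied by $x$, and the
claim follows. $\square$\bigskip

For $k\geq1$ let $\delta_{k}(G,v)=p_{k}(G)-p_{k}(G-v)$. For a graph $\alpha$
with root $o$ define
\[
w_{k}(\alpha)=\mathbf{E}\,\delta_{k}(\alpha_{\leq o},o)\text{,}
\]
where the expectation is over a uniform random ordering of $V(\alpha)$.

\begin{theorem}
\label{formula}For every nonempty graph $G$ and every $k\geq1$,
\[
\int z^{k}\,d\mu_{G}(z)=\sum_{\alpha}w_{k}(\alpha)\,\mathbf{P}(G,\alpha,k)\text{,}
\]
where $\alpha$ runs over the isomorphism types of rooted graphs.
\end{theorem}

\noindent\textbf{Proof.} For any rooted graph $(H,v)$, the product formula for
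$F$ gives
\[
\ln R_{H,v}(x)=-\sum_{j\geq1}\delta_{j}(H,v)\frac{x^{j}}{j}
\]
as power series. Thus $\delta_{k}(H,v)$ is determined by $R_{H,v}$ modulo
$x^{k+1}$.

Order $V(G)$ and let $B_{v}$ be the $k$-ball of $v$ in $G$. The vertices of
$G_{\leq v}$ outside $B_{v}$ are at distance more than $k$ from $v$ in $G$,
hence also in $G_{\leq v}$. Telescoping and then applying Lemma \ref{local},
we get
\[
p_{k}(G)=\sum_{v}\delta_{k}(G_{\leq v},v)
=\sum_{v}\delta_{k}\bigl((B_{v})_{\leq v},v\bigr)\text{.}
\]
A uniform random ordering of $V(G)$ induces a uniform random ordering of each
$V(B_{v})$. Taking expectations gives $p_{k}(G)=\sum_{v}w_{k}(B_{v})$, and we
divide by $|V(G)|$. $\square$

\section{Bounding the chromatic roots}
\label{boundsection}

We now evaluate (\ref{rec}) at a small complex number. Contraction may raise
the degree of the root, but of no other vertex, so we leave the degree of the
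root unrestricted. Fix $d\geq1$ and put
\[
a=1+\frac{1}{3d}\text{,}\qquad\text{so that}\qquad
a^{d}<\exp(1/3)<\frac{7}{5}\text{.}
\]

\begin{lemma}
\label{near}Suppose that every vertex of $G$ other than $v$ has degree at most
$d$, and let $|x|\leq1/(7d)$. Then $R_{G,v}$ has no pole at $x$, and
\[
|R_{G,v}(x)-1|\leq a^{\deg v}-1\text{.}
\]
\end{lemma}

\noindent\textbf{Proof.} We induct on the number of edges. Let $m=\deg v$. If
$m=0$, then $R_{G,v}=1$. Otherwise take an edge $e=uv$. The rooted graphs
$(G\setminus e,v)$, $(G/e,v)$ and $(G-v,u)$ satisfy the hypothesis, and their
roots have degree at most $m-1$, $m-1+d$ and $d$, respectively. By induction
their ratios have no pole at $x$, and
\begin{gather*}
|R_{G\setminus e,v}(x)-1|\leq a^{m-1}-1\text{,}\\
|R_{G/e,v}(x)|\leq a^{m-1+d}<\tfrac{7}{5}a^{m-1}\text{,}\qquad
|R_{G-v,u}(x)|\geq2-a^{d}>\tfrac{3}{5}\text{.}
\end{gather*}
So by (\ref{rec}), $R_{G,v}$ has no pole at $x$, and
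\[
|R_{G,v}(x)-1|\leq a^{m-1}-1+\frac{1}{7d}\cdot\frac{7}{3}\,a^{m-1}
=a^{m}-1\text{. }\square
\]

\noindent\textbf{Proof of Proposition \ref{bound}.} For any ordering of $V(G)$
we have $F_{G}=\prod_{v}R_{G_{\leq v},v}$. When $|x|\leq1/(7d)$, Lemma
\ref{near} puts every factor within $2/5$ of $1$, so $F_{G}(x)\neq0$. A nonzero
chromatic root $\lambda$ satisfies $F_{G}(1/\lambda)=0$, hence $|\lambda|<7d$.
$\square$

\section{Convergence of moments and free energy}

It remains to pass to the limit. We repeat the two statements before their
proofs.

\begingroup
\def\thetheorem{\ref{moments}}
\begin{theorem}
Suppose that $(G_{n})$ is Benjamini-Schramm convergent and that the open disc
$D=B(0,\rho)$ contains the chromatic roots of every $G_{n}$. If $f$ is
holomorphic on an open set containing $\overline{D}$, then
\[
\lim_{n\rightarrow\infty}\int\limits_{D}f(z)\,d\mu_{G_{n}}(z)
\]
exists.
\end{theorem}
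\addtocounter{theorem}{-1}
\endgroup

\noindent\textbf{Proof.} Let $m_{k,n}=\int z^{k}\,d\mu_{G_{n}}(z)$, so that
$m_{0,n}=1$ and $|m_{k,n}|\leq\rho^{k}$. Since the degrees are bounded, only
finitely many types of $k$-balls occur in the sequence. By Theorem
\ref{formula}, $m_{k,n}$ therefore tends to a limit $m_{k}$ for each $k$.

The domain of $f$ contains a disc about $0$ of radius larger than $\rho$, so on
$\overline{D}$ we have $f(z)=\sum_{k}c_{k}z^{k}$ with
$\sum_{k}|c_{k}|\rho^{k}<\infty$. By dominated convergence,
\[
\int\limits_{D}f(z)\,d\mu_{G_{n}}(z)=\sum_{k\geq0}c_{k}m_{k,n}
\longrightarrow\sum_{k\geq0}c_{k}m_{k}\text{. }\square
\]

\begingroup
\def\thetheorem{\ref{holom}}
\begin{theorem}
Let $(G_{n})$ and $D$ be as in Theorem \ref{moments}, and assume
$|V(G_{n})|\rightarrow\infty$. Then on $\mathbb{C}\setminus\overline{D}$ the
functions $\mathrm{t}_{G_{n}}$ have a locally uniform limit, which is real
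analytic.
\end{theorem}
\addtocounter{theorem}{-1}
\endgroup

\noindent\textbf{Proof.} We have
$|\Im\,\mathrm{t}_{G_{n}}|\leq\pi/|V(G_{n})|\rightarrow0$. For $|z|>\rho$,
\[
\Re\,\mathrm{t}_{G_{n}}(z)=\int\limits_{D}\ln|z-\lambda|\,d\mu_{G_{n}}(\lambda)
=\ln|z|-\Re\sum_{k\geq1}\frac{m_{k,n}}{kz^{k}}\text{.}
\]
Since $|m_{k,n}|\leq\rho^{k}$ and $m_{k,n}\rightarrow m_{k}$, this tends to
\[
\ln|z|-\Re\sum_{k\geq1}\frac{m_{k}}{kz^{k}}\text{,}
\]
uniformly on $|z|\geq\rho^{\prime}$ for each $\rho^{\prime}>\rho$. The series
is holomorphic on $|z|>\rho$, so the limit is real analytic there. $\square$

\end{document}
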